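\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{\textit{Theorem}}
\newtheorem{lemma}{\textit{Lemma}}
\newtheorem{corollary}{\textit{Corollary}}
\newtheorem{remark}{\textit{Remark}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\tm}{\theta_{\max}}
\newcommand{\topt}{\theta_{\mathrm{opt}}}

\begin{document}
\title{Asymptotically Optimal Lower Bounds on the Aperiodic\\ Ambiguity Function and Their Achievability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the asymptotically optimal lower bound on the maximum aperiodic ambiguity function (AF) magnitude of a fixed number $M$ of unimodular sequences of length $N$, over a low ambiguity zone with normalized area $\sigma=Z_xZ_y/N$ and $N^{\epsilon}\le Z_x\le N^{1-\epsilon}$. For such zones the generalized Arlery-Tan-Rabaste-Levenshtein bound gives $\tm^2/N\ge 1-1/(M\sigma)-o(1)$. We improve it for every $M$ and every $\sigma>1$. For all but countably many $\sigma$, we show that the least possible $\tm^2/N$ converges to the value of a weighted mean-square problem. For large $\sigma$ this value is $1-(c_M+o(1))/(M\sigma)$, where $c_M<1$ is given by a Fourier extremal problem and $c_1<0.738$. The matching sequence sets are built from chirp trains and Gauss sums with prescribed phases.
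\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} ambiguity function (AF) describes the output of a matched filter when the received signal is delayed and Doppler shifted. Its sidelobes limit the detection of weak targets and the separation of users. Since they cannot vanish everywhere, one asks for $M$ unimodular sequences of length $N$ whose maximum sidelobe $\tm$ is small in a low ambiguity zone (LAZ) $|\tau|<Z_x$, $|\nu|<Z_y$. In applications $Z_x$ and $Z_y$ are usually far smaller than $N$, and the relevant parameter is the normalized area $\sigma=Z_xZ_y/N$.

Ye \emph{et al.} \cite{Ye} adapted the Welch bound \cite{Welch} to this problem. Meng, Guan, Ge, Liu and Fan \cite{Meng} tightened it with delay and Doppler weight vectors, following the correlation bounds of \cite{Lev,ATR}. Their method has since been extended to complementary sets \cite{WangDRCS} and to mismatched filters \cite{Das}. When $Z_y=o(N)$ and $Z_x=o(N/\sqrt{Z_y})$, the best resulting bound for $M$ ordinary sequences is
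\begin{equation}\label{old}
\tm^2\ge N\Big(1-\frac{1+o(1)}{M\sigma}\Big).
\end{equation}
On the construction side, Chu and Alltop sequences reach the order $\sqrt N$ \cite{Meng,LiuLiu}, and the sets of \cite{WangLPNF} are asymptotically optimal with a set size that grows with $N$. To our knowledge, it has been open whether \eqref{old} is tight for a fixed $M$ and $\sigma>1$, even for a single sequence.

In this paper we show that it is not, and we find the bound that replaces it. First, we improve \eqref{old} for every $M$ and every $\sigma>1$ (\textit{Theorem \ref{T1}} and \textit{Corollary \ref{C1}}). If $\sigma\to\infty$ within the above range, the new bound is
\begin{equation}\label{new}
\tm^2\ge N\Big(1-\frac{c_M+o(1)}{M\sigma}\Big),
\end{equation}
where $c_M<1$ is defined in \eqref{cM}. Second, for $N^\epsilon\le Z_x\le N^{1-\epsilon}$ and fixed $\sigma$ outside a countable set, we prove that the least peak sidelobe asymptotically equals the best weighted mean-square bound (\textit{Theorem \ref{T2}}). Third, we prove that $c_M$ in \eqref{new} cannot be replaced by a smaller constant (\textit{Theorem \ref{T3}}).

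The lower bounds use the self-transform identity of the AF \cite{Sussman}, which Price and Hofstetter \cite{PH} applied to bound clear regions. The weights of \cite{Meng} are autocorrelations, so their Fourier transforms are nonnegative. We allow transforms with a negative part. This part acts on auto-AF values inside the LAZ, which are themselves at most $\tm$. A negative part is paid for in a similar way in the work of Carneiro, Milinovich and Soundararajan on prime gaps \cite{CMS}. Our construction shares the use of chirps and random rounding with Kahane's ultraflat polynomials \cite{Kahane}. It also uses linear combinations of multiplicative characters, as in \cite{BK}, together with classical theorems of Weil and Hecke.

Section II collects definitions and three properties of the AF. Section III derives the lower bounds, and Section IV states their achievability. Section V compares the results with earlier bounds and describes their limits. Section VI concludes. The longer proofs are in the appendices.

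\textit{Notations}: We write $e(x)=e^{2\pi jx}$ with $j=\sqrt{-1}$, $\hat f(\xi)=\int f(u)e(-u\cdot\xi)\,du$, $x_\pm=\max\{\pm x,0\}$, $T(u)=(1-|u|)_+$ and $(f\otimes f)(u,v)=f(u)f(v)$. The symbols $(\cdot)^H$, $\preceq$ and $\|\cdot\|$ denote conjugate transpose, semidefinite order and the $\ell^2$ norm. The set size $M$ is fixed throughout.

\section{Preliminary}
\subsection{Definitions}
Let $\{\bm x^m\}_{m=1}^M$ satisfy $|x^m_t|=1$ for $0\le t<N$, and put $x_t^m=0$ otherwise. The aperiodic AF is
\[
A_{mm'}(\tau,\nu)=\sum_t x^m_t\,\overline{x^{m'}_{t+\tau}}\;e(\nu t/N),\qquad \tau,\nu\in\Z .
\]
Its magnitude agrees with that in \cite{Meng}. Over the LAZ, let $\theta_a$ be the maximum of $|A_{mm}|$ away from the origin, let $\theta_c$ be the maximum of $|A_{mm'}|$ for $m\ne m'$, and let $\tm=\max\{\theta_a,\theta_c\}$. The minimum of $\tm$ over all such sets is denoted by $\topt$. Note that $A_{mm}(0,\nu)=0$ for $0<|\nu|<N$. For sequences $U^m$ on $\Z_P$, the periodic AF is
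\[
B_{mm'}(\delta,l)=\sum_{k\in\Z_P}U^m_k\,\overline{U^{m'}_{k+\delta}}\;e(lk/P).
\]

We abbreviate $X=Z_x$ and $Y=Z_y$. The lower bounds concern the range
\begin{equation}\label{range}
N\to\infty,\qquad \sigma\ge1,\qquad Y=o(N),\qquad X=o(N/\sqrt Y).
\end{equation}
The last two conditions say that $\sigma=o(X)$ and $\sigma=o(\sqrt Y)$. The area $\sigma$ may vary with $N$.

\subsection{Properties of the AF}
\begin{lemma}[Self-transform identity]\label{L1}
For $W:\Z_P^2\to\mathbb C$, put $\widetilde W(s,k)=\sum_{\delta,l}W(\delta,l)e((k\delta-sl)/P)$. Then
\[
\sum_{\delta,l}W(\delta,l)|B_{mm'}(\delta,l)|^2=\frac1P\sum_{s,k}\widetilde W(s,k)B_{mm}(s,k)\overline{B_{m'm'}(s,k)} .
\]
\end{lemma}
\begin{IEEEproof}
With $a^m_s(t)=U^m_t\overline{U^m_{t+s}}$, we have $|B_{mm'}(\delta,l)|^2=\sum_se(-sl/P)\sum_ta_s^m(t)\overline{a_s^{m'}(t+\delta)}$. Apply Parseval's identity to the inner sum.
\end{IEEEproof}

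\begin{lemma}[Translated zones]\label{L2}
For every integer $\nu_0$,
\[
\sum_{|\tau|<X}\ \sum_{|\nu-\nu_0|<Y}|A_{mm'}(\tau,\nu)|^2\le16(N^2+XY\tm^2).
\]
\end{lemma}
\begin{IEEEproof}
Pad the sequences with zeros to length $P=2N$, so that $A_{mm'}(\tau,\nu)=B_{mm'}(\tau,2\nu)$. Let $W$ place the mass $T(\tau/X)T(\nu/Y)$ at $(\tau,2\nu)$. Then $\widetilde W\ge0$, and translating $W$ changes only the phase of $\widetilde W$. By \textit{Lemma \ref{L1}} and the Cauchy-Schwarz inequality, the sum of $|B_{mm'}|^2$ against any translate of $W$ is at most $\max_m\sum W|B_{mm}|^2\le N^2+XY\tm^2$. Four translates of the set $\{W\ge1/4\}$ cover the given box.
\end{IEEEproof}

The next lemma passes from the aperiodic to the periodic AF. Put $\eta=Y^{-1/2}$. Let $\chi:\R\to[0,1]$ be smooth and $1$-periodic, with $k$-th derivative $O(\eta^{-k})$. Let it vanish within distance $\eta$ of $\Z$ and equal $1$ beyond distance $2\eta$. Until the end of Section III, $B_{mm'}$ is the periodic AF of the sequences $\chi(t/N)x^m_t$ on $\Z_N$. Parseval's identity gives
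\begin{equation}\label{row}
B_{mm}(0,0)=N(1-O(\eta)),\qquad \sum_{\nu\in\Z_N\setminus\{0\}}|B_{mm}(0,\nu)|^2=O(\eta N^2).
\end{equation}

\begin{lemma}[Windowing]\label{L3}
Assume \eqref{range} and $\tm^2=O(N)$. Fix $\epsilon>0$ and a smooth, compactly supported $F\ge0$ on $\R^2$. Let $1\le\lambda\le\sigma$ be such that $F$ is supported in $(1-\epsilon)[-\lambda,\lambda]^2$. Then
\[
\sum_{\tau,\nu}F\Big(\frac{\lambda\tau}X,\frac{\lambda\nu}Y\Big)|B_{mm'}(\tau,\nu)|^2\le\frac{XY}{\lambda^2}\Big(\theta^2\!\int\! F+o(\lambda N/\sigma)\Big).
\]
Here $\theta=\theta_c$ if $m\ne m'$. If $m=m'$, then $\theta=\theta_a$ and the row $\tau=0$ is omitted.
\end{lemma}
\begin{IEEEproof}
Since $X\le\eta N$, the window removes all wrap-around terms. Hence $B(\tau,\nu)=\sum_n\kappa_\tau(n)A(\tau,\nu+n)$ for $|\tau|<X$, where $\kappa_\tau(n)$ are the Fourier coefficients of $\chi(\cdot)\chi(\cdot+\tau/N)$. This convolution is a contraction of $\ell^2(\Z)$, and $|\kappa_\tau(n)|\le\kappa(n):=C\eta(1+\eta|n|)^{-4}$ for $n\ne0$. With $V(\tau,\nu)=F(\lambda\tau/X,\lambda\nu/Y)^{1/2}$, it follows that
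\[
\|VB\|\le\|VA\|+\sum_{n\ne0}\kappa(n)\,\big\|\big(V(\cdot,\cdot-n)-V\big)A\big\| .
\]
The function $\sqrt F$ is Lipschitz, because $F\ge0$ has bounded second derivatives. For $|n|<\epsilon Y$ the last norm involves $O(XY/\lambda^2)$ points, all in the LAZ, so it is $O(|n|\sqrt{XYN}/Y)$. For the other $n$ it is $O(\sqrt{XYN})$ by \textit{Lemma \ref{L2}}. Summing gives $\|VB\|\le\theta\|V\|+O(\eta\sqrt{XYN})$. Now square, and use $\|V\|^2=XY\lambda^{-2}(\int F+O(\lambda/X+\lambda/Y))$ and $\eta+1/X=o(1/\sigma)$.
\end{IEEEproof}

\section{Aperiodic AF Lower Bounds From Weight Functions}
\subsection{The General Bound}
Let $W_a,W_c\ge0$ be continuous functions on $\R^2$ that are even in each variable, vanish outside $[-1,1]^2$, and have integrable Fourier transforms. Write $I_a=\int W_a$ and $I_c=\int W_c$. We call the pair \emph{admissible} if $I_a+(M-1)I_c=M$. Define
\begin{align}
\Lambda&=\max\{\hat W_a,\ \hat W_c,\ -(M-1)\hat W_c\}-\hat W_a,\nonumber\\
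\Q&=W_a(0,0)+\int\Lambda=\int_{\R^2}\max\{\hat W_a,\ \hat W_c,\ -(M-1)\hat W_c\},\qquad c_M=\inf\Q,\label{cM}
\end{align}
where the infimum is over all admissible pairs.

\begin{theorem}[Lower bounds in an LAZ]\label{T1}
Fix an admissible pair and $\sigma_0\ge1$ such that $\Lambda$ has compact support in $(-\sigma_0,\sigma_0)^2$. Assume \eqref{range} and $\sigma\ge\sigma_0$. Then every unimodular sequence set satisfies
\begin{equation}\label{T1b}
\tm^2\ge N\Big(1-\frac{\Q+o(1)}{M\sigma+\int\Lambda}\Big).
\end{equation}
If $\tm^2=O(N)$, it also satisfies the trade-off
\begin{equation}\label{T1a}
\theta_a^2\Big(\sigma I_a+\int\Lambda\Big)+\theta_c^2(M-1)\sigma I_c\ge N\big(M\sigma-W_a(0,0)-o(1)\big).
\end{equation}
\end{theorem}
\begin{IEEEproof}
The bound \eqref{T1b} is trivial if $\tm^2>N$ and follows from \eqref{T1a} otherwise. To prove \eqref{T1a}, contract both weights slightly, keeping their integrals, and convolve them with a narrow smooth probability density with nonnegative transform. This changes $W_a(0,0)$ and $\int\Lambda$ arbitrarily little and keeps the hypothesis on $\Lambda$. So we may assume that the weights are smooth and supported in $(-1,1)^2$.

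Let $W_{mm'}$ be $W_a$ for $m=m'$ and $W_c$ otherwise. \textit{Lemma \ref{L1}} and Poisson summation give
\begin{equation}\label{id}
\sum_{m,m'}\sum_{\tau,\nu}W_{mm'}\Big(\frac\tau X,\frac\nu Y\Big)|B_{mm'}(\tau,\nu)|^2
=\sigma\!\!\sum_{(s,k)\in\Z^2}\sum_{m,m'}\hat W_{mm'}\Big(\frac{\sigma k}Y,\frac{\sigma s}X\Big)B_{mm}(s,k)\overline{B_{m'm'}(s,k)}.
\end{equation}
By \eqref{row} and \textit{Lemma \ref{L3}} with $\lambda=1$, the left side is at most
\[
MN^2W_a(0,0)+M\sigma N\big(\theta_a^2I_a+(M-1)\theta_c^2I_c\big)+o(N^2).
\]
On the right side, the origin contributes $\sigma M^2N^2-o(N^2)$. The matrix $(\hat W_{mm'})$ has eigenvalues $\hat W_a+(M-1)\hat W_c$ and, if $M>1$, $\hat W_a-\hat W_c$. Both are at least $-\Lambda$. Hence the other points contribute at least
\[
-\sigma\sum_{(s,k)\ne(0,0)}\Lambda\Big(\frac{\sigma k}Y,\frac{\sigma s}X\Big)\sum_m|B_{mm}(s,k)|^2\ \ge\ -MN\theta_a^2\int\Lambda-o(N^2).
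\]
Here we used \eqref{row} and \textit{Lemma \ref{L3}} with $\lambda=\sigma$, applied to smooth majorants of $\Lambda$. Dividing \eqref{id} by $MN$ gives \eqref{T1a}.
\end{IEEEproof}

\subsection{Choices of Weight Functions}
If $W_a=W_c=W$ with $\int W=1$, then $\Lambda=M\hat W_-$. The choice $W=T\otimes T$ corresponds to uniform weight vectors in \cite{Meng}. It has $\Lambda=0$ and $\Q=1$, and returns \eqref{old}.

\subsubsection{Weight function A} Our first choice perturbs $T\otimes T$.

\begin{corollary}\label{C1}
For every $M$ and $\sigma_0>1$ there is $c<1$ such that, under \eqref{range} with $\sigma\ge\sigma_0$, we have $\tm^2\ge N(1-c/(M\sigma))$ for large $N$. Moreover, $c_M<1$.
\end{corollary}
\begin{IEEEproof}
Take $1<a<\sigma_0$ and define $g$, supported on $[-1,1]$, by
\[
g(u)=\frac{a^2-1}2\,T(u)\cos2\pi u+\frac{a^2+1}{4\pi}\sin2\pi|u|,\qquad\text{so that}\qquad
\hat g(\xi)=\frac{\sin^2\pi\xi}{\pi^2}\cdot\frac{a^2-\xi^2}{(\xi^2-1)^2}.
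\]
Let $W=T\otimes T-b\,g\otimes g$ with $b>0$ small. Since $|g|\le CT$ and $\hat g(0)=0$, we have $W\ge0$ and $\int W=1$. If exactly one coordinate lies outside $[-a,a]$, then $\hat g\otimes\hat g\le0$. If both do, then $\hat g\otimes\hat g\le C\hat T\otimes\hat T$. So $\hat W_-$ is supported in $[-a,a]^2$ for small $b$. There it is at most $Cb$, and it vanishes unless $\hat T\otimes\hat T<Cb$. Thus $\int\hat W_-=o(b)$, and $\Q=1-b\,g(0)^2+o(b)<1$ for small $b$.
\end{IEEEproof}

\subsubsection{Weight function B} For large zones the support condition on $\Lambda$ costs nothing.

\begin{corollary}\label{C2}
For every $\epsilon>0$ there is $\sigma_0$ such that, under \eqref{range} with $\sigma\ge\sigma_0$, we have $\tm^2\ge N(1-(c_M+\epsilon)/(M\sigma))$ for large $N$. Moreover,
\begin{equation}\label{up}
c_M\le\frac{\pi^2}{16}+\frac M2\Big(\frac{\operatorname{Si}(\pi)^2}4-\frac{\pi^2}{16}\Big)<0.6169+0.1203M .
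\end{equation}
\end{corollary}
\begin{IEEEproof}
Take a smooth admissible pair with $\Q<c_M+\epsilon/2$. Add a small multiple of $T^2\otimes T^2$ to $W_a$ and renormalize. The transform of $T^2$ is at least a positive multiple of $(1+\xi^2)^{-1}$, while the transforms of the smooth weights decay rapidly. So $\Lambda$ becomes compactly supported, and \textit{Theorem \ref{T1}} applies.

For \eqref{up}, take $W=w\otimes w$, where $w(u)=\frac\pi4\cos\frac{\pi u}2$ on $[-1,1]$ is the test function used in \cite{CMS}. With $\operatorname{sinc}x=\sin(\pi x)/(\pi x)$, we have $\hat w(\xi)=\frac\pi4[\operatorname{sinc}(2\xi-\frac12)+\operatorname{sinc}(2\xi+\frac12)]$. The integrals over its lobes telescope to $\|\hat w\|_1=\frac12\operatorname{Si}(\pi)$, where $\operatorname{Si}(\pi)=\int_0^\pi x^{-1}\sin x\,dx$. Finally, $2\int\hat W_-=\|\hat w\|_1^2-w(0)^2$.
\end{IEEEproof}

\begin{remark}\label{R1}
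An integrable entire function of exponential type $\pi$ satisfies $|f(0)|\le0.541\|f\|_1$ \cite{HB}. Applying this in each variable gives $\int W\le1.082^2\|\hat W\|_1$ for both weights. Also $\Q\ge\frac12\|\hat W_a\|_1$, and $\Q\ge\|\hat W_c\|_1$ if $M\ge2$. Hence $c_M\ge0.854M/(M+1)$.
\end{remark}

\section{Asymptotically Optimal Sequence Sets in the LAZ}
We now define the best bound that a weighted mean square can give. For $\sigma>0$, an integer $h$ and a prime $P$, let
\[
\mathcal Z=\{(m,m',\delta,l):\ |\delta|\le h,\ |l|\le\sigma P/h,\ (m',\delta)\ne(m,0)\}.
\]
Let $\mathbf w$ range over probability vectors on $\mathcal Z$, and $U$ over sets of $M$ unimodular sequences on $\Z_P$. Put
\begin{equation}\label{Theta}
\Theta_M(\sigma)=\liminf_{h\to\infty}\ \limsup_{P\to\infty}\ \max_{\mathbf w}\ \min_U\ \frac1P\sum_{\mathcal Z}w_{mm'\delta l}\,|B_{mm'}(\delta,l)|^2 .
\end{equation}
By the minimax theorem, the max-min equals the minimum of $\max_{\mathcal Z}\E|B_{mm'}(\delta,l)|^2/P$ over all \emph{random} sets $U$. The function $\Theta_M$ is nondecreasing, and independent uniform phases show that $\Theta_M\le1$.

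\begin{theorem}[The optimal bound]\label{T2}
Fix $\epsilon>0$ and $0<\sigma_1<\sigma_0<\sigma_2$. Let $N\to\infty$ with $N^\epsilon\le Z_x\le N^{1-\epsilon}$ and $Z_xZ_y/N\to\sigma_0$. Then
\[
\Theta_M(\sigma_1)\le\liminf\frac{\topt^2}N\le\limsup\frac{\topt^2}N\le\Theta_M(\sigma_2).
\]
In particular, $\topt^2/N\to\Theta_M(\sigma_0)$ for all but countably many $\sigma_0$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{appB}.
\end{IEEEproof}

The sequences behind the upper bound consist of $p$ frames. At each point of the LAZ, the AF of one frame is essentially a sum of boundedly many terms. Their squares add up to the desired level, but the terms could interfere constructively. We prevent this by shifting and modulating the frames so that at most one term survives at each Doppler bin. The next lemma provides the shifts and modulations.

\begin{lemma}[Doppler slots]\label{L4}
Let $P_0$ be odd. Let $\mathcal J$ be a finite set of pairs $(c,b)$, where $c$ is a positive integer coprime to $P_0$ and $b\in P_0^{-1}\Z/\Z$. For each pair let $S_{c,b}\subseteq[0,1)$ be a finite union of intervals with length $|S_{c,b}|>0$. For every $\epsilon>0$ and all large $x$, there are a prime $p\in[x,2x]$, reals $\alpha_n$, integers $\iota_n$ and points $z_\nu\in[0,1)$ such that
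\[
\Big|\sum_{n=0}^{p-1}e\Big(\frac{\nu n}p-c\alpha_n-b\iota_n\Big)\Big|\le\sqrt p\,\Big(\frac{\mathbf 1\{z_\nu\in S_{c,b}\}}{\sqrt{|S_{c,b}|}}+\epsilon\Big)\qquad\text{for all }\nu\in\Z,\ (c,b)\in\mathcal J .
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{appA}.
\end{IEEEproof}

For large zones we can evaluate \eqref{Theta} to second order.

\begin{theorem}[The optimal constant]\label{T3}
For every $M$,
\[
\Theta_M(\sigma)=1-\frac{c_M+o(1)}{M\sigma}\qquad\text{as }\sigma\to\infty .
\]
\end{theorem}
\begin{IEEEproof}
The lower estimate follows from \textit{Corollary \ref{C2}} and \textit{Theorem \ref{T2}}, applied to zones of area $\sigma-1$. The upper estimate is proved in Appendix~\ref{appC}.
\end{IEEEproof}

Combining the two theorems gives the following.

\begin{corollary}\label{C3}
For every $M$ and $\epsilon>0$, and every sufficiently large fixed $\sigma_0$, the zones of \textit{Theorem \ref{T2}} satisfy
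\[
N\Big(1-\frac{c_M+\epsilon}{M\sigma_0}\Big)\le\topt^2\le N\Big(1-\frac{c_M-\epsilon}{M\sigma_0}\Big)\qquad\text{for large }N .
\]
\end{corollary}

\section{Discussions and Comparisons}
\subsection{Comparison With Earlier Bounds}
No delay weight vector in \cite[Theorem 1]{Meng} improves on \eqref{old} in the range \eqref{range}. That bound equals $N$ minus a fraction whose denominator is at most $1$ and whose numerator is at least
\[
\frac{N(N-Y)}{MY}\sum_{i=0}^{X-1}w_i^2\ge\frac{N-Y}{M\sigma}.
\]
The bound \cite[Theorem 4]{Ye} also reduces to \eqref{old}. So \textit{Corollary \ref{C1}} is strictly tighter than both. For $M=1$, it shows that \eqref{old} is not tight at any fixed area for which it is nontrivial. Table~\ref{tab} lists the constants for large zones, from \eqref{up}, \textit{Corollary \ref{C1}} and \textit{Remark \ref{R1}}.

\begin{table}[htbp]
\centering
\caption{The constant $c$ in $\tm^2\gtrsim N(1-c/(M\sigma))$ for large $\sigma$}\label{tab}
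\begin{tabular}{|c|c|c|c|c|}\hline
 & $M=1$ & $M=2$ & $M=3$ & $M\ge4$\\\hline
\cite[Theorem 4]{Ye}, \cite[Theorem 1]{Meng} & $1$ & $1$ & $1$ & $1$\\\hline
Optimal constant $c_M$ & $[0.427,\,0.738]$ & $[0.569,\,0.858]$ & $[0.640,\,0.978]$ & $[\frac{0.854M}{M+1},\,1)$\\\hline
\end{tabular}
\end{table}

\subsection{Scope of the Results}
The results are asymptotic in $N$ for fixed $M$. They do not improve \cite[Corollaries 2 and 3]{Meng}, which concern zones with $Z_x$ at least of order $N/\sqrt{Z_y}$. There the window of \textit{Lemma \ref{L3}} costs as much as the main term. Achievability is proved for fixed $\sigma$, and hence for $\sigma$ growing sufficiently slowly, whereas \eqref{new} holds throughout \eqref{range}. The construction is an existence proof and needs very large $N$. We do not know a closed form for $c_M$, or whether $\Theta_M$ is continuous.

\section{Conclusions}
Weight functions with sign-changing transforms improve the generalized Arlery-Tan-Rabaste-Levenshtein bound in the range \eqref{range}, for every fixed set size and every area $\sigma>1$. For fixed area and polynomially large sides, the peak problem has the same asymptotic value as a weighted mean-square problem, apart from at most countably many areas. For large areas the resulting bound has the optimal constant $c_M$.

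\appendices
\section{Proof of Lemma~\ref{L4}}\label{appA}
\emph{Step 1: Sequences with flat spectrum and prescribed support.}
Let $C_0$ be the product of $2P_0$ and all the integers $c$. Take a large $q\equiv1\pmod{C_0}$. For each pair choose a set $S'\subseteq\{0\le u<q: u/q\in S_{c,b}\}$ of size $r\equiv1\pmod{C_0}$, with $\sqrt{q/r}\le|S_{c,b}|^{-1/2}+\epsilon/2$. Let $q'$ be the product of all these sizes, and put $Q=qq'$. Then $Q$ is coprime to $C_0$.

Write $S'=\{u_0,\dots,u_{r-1}\}$. Define $f_{c,b}$ on $\Z_Q$ by
\[
f_{c,b}(u_i+qv)=\sqrt{q/r}\;e\big((rv^2+iv)/q'\big),\qquad v\in\Z_{q'},
\]
and by zero elsewhere. In its discrete Fourier transform at $\zeta$, the sum over $v$ vanishes unless $i\equiv\zeta\pmod r$. For that $i$ it is $r$ times a quadratic Gauss sum modulo $q'/r$. So the transform has constant magnitude $\sqrt Q$. The same is true of $e(cz^2/Q)$. Hence there are coefficients $s_c(\zeta)$ and unimodular numbers $\omega_{c,b,\zeta}$ with
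\[
e(cz^2/Q)=\sum_{\zeta\in\Z_Q}s_c(\zeta)e(\zeta z/Q),\qquad f_{c,b}(z)=\sum_{\zeta\in\Z_Q}\omega_{c,b,\zeta}\,s_c(\zeta)e(\zeta z/Q).
\]

\emph{Step 2: A linear independence.}
Let $d_0$ be a large prime and $D=d_0P_0Q$. Let $\mathcal A$ consist of the distinct nonzero elements $a=c/d_0+b+\zeta/Q$ of $D^{-1}\Z/\Z$, and write $\omega_a=\omega_{c,b,\zeta}$. Put $\mathfrak b(y)=y-\lfloor y\rfloor-\frac12$. We claim that the functions $t\mapsto\mathfrak b(ta)$, $a\in\mathcal A$, are linearly independent on the units modulo $D$.

Restrict to $t\equiv1\pmod{P_0Q}$. As $d_0\to\infty$, the normalized Gram matrix tends to that of the functions $\mathfrak b(cy+b')$ in $L^2[0,1]$, where $b'=b+\zeta/Q$. Suppose these satisfy a nontrivial relation, and take a term $(c,b')$ in it with $c$ largest. Choose $y_1\in(P_0Q)^{-1}\Z$ with $cy_1+b'\in\Z$. This term jumps at $y_1+1/c$. If a term $(c'',b'')$ of the relation also jumps there, then $c''/c\in(P_0Q)^{-1}\Z$. This forces $c\mid c''$, so $c''=c$ and then $b''=b'$. The jump therefore cannot cancel. This proves the claim for large $d_0$, which we now fix.

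\emph{Step 3: Prescribing Gauss sums.}
Let $\mathfrak p$ be a prime ideal of $\mathbb Q(e(1/D))$ with prime norm $p\nmid D$. Write its $D$-th power residue character as $n\mapsto e(\iota_n/D)$, and put
\[
g(a)=p^{-1/2}\sum_{n=1}^{p-1}e(a\iota_n+n/p).
\]
We use two classical theorems. By Weil \cite{Weil}, if $n_a$ are integers with $\sum n_aa\in\Z$, then $\prod_a(-g(a))^{n_a}$ is the value at $\mathfrak p$ of a unitary Hecke character. Its exponents at the complex embeddings are the numbers $\sum_an_a\mathfrak b(ta)$, with $t$ a unit modulo $D$. By Hecke's prime ideal theorem \cite[Ch.~XV]{Lang}, if one of these exponents is nonzero, the average of the character over prime ideals with norm in $[x,2x]$ tends to zero. Ideals whose norm is not prime form a vanishing proportion.

By Step 2, this applies to every nonzero $(n_a)$ with $\sum n_aa\in\Z$. These vectors are the nontrivial characters of the torus indexed by $\mathcal A$, taken modulo the subgroup $\{(e(ak))_a:k\in\Z\}$. By Weyl's criterion, $(g(a))_a$ is equidistributed in this quotient. So for any tolerance and all large $x$, there are $p\in[x,2x]$ and $k\in\Z$ such that every $g(a)$ is within that tolerance of $\omega_ae(ak)$.

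Put $\iota_0=0$ and $\alpha_n=\iota_n/d_0+\iota_n^2/Q$, so that $e(c\alpha_n+b\iota_n)=\sum_\zeta s_c(\zeta)e(a\iota_n)$. For $p\nmid\nu$,
\[
\sum_{n=1}^{p-1}e(c\alpha_n+b\iota_n-\nu n/p)=\sqrt p\sum_\zeta s_c(\zeta)\,g(a)\,e(-a\iota_{-\nu}).
\]
For a small enough tolerance, its magnitude is at most $\sqrt p\,(|f_{c,b}(k-\iota_{-\nu})|+\epsilon/4)$. Let $z_\nu$ be the fractional part of $(k-\iota_{-\nu})/q$. For $p\mid\nu$ the left side vanishes. The term $n=0$ adds at most $1$, and the lemma follows.

\section{Proof of Theorem~\ref{T2}}\label{appB}
Throughout, $w:\R\to[0,1]$ is smooth, supported in $[\eta,1-\eta]$ and equal to $1$ on $[2\eta,1-2\eta]$, with $k$-th derivative $O(\eta^{-k})$. A quantity is \emph{negligible} if it is $O(N^{-k})$ for every $k$. To \emph{round} numbers $z_t$ with $|z_t|\le1$ means to replace them by independent unimodular random variables with means $z_t$. These have variances $1-|z_t|^2$.

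\subsection{The Lower Estimate}
Fix a small $\eta$, and put $h=X-1$ and $L=\lfloor XN^{\epsilon/2}\rfloor$. Take an optimal set, choose $t_0$ uniformly from $\{0,\dots,N-L\}$, and let $z^m_k=w(k/L)x^m_{t_0+k}$. Let $|\delta|\le h$, $(m',\delta)\ne(m,0)$ and $|\omega|\le\sigma_1/h$. Expand $x^m_t\overline{x^{m'}_{t+\delta}}$ in its Fourier series on $\Z_N$, and extend the sum over $t_0$ to all of $\Z_N$. This gives
\[
\E\Big|\sum_kz^m_k\overline{z^{m'}_{k+\delta}}e(\omega k)\Big|^2\le\frac1{N(N-L)}\sum_{\nu\in\Z_N}|A_{mm'}(\delta,\nu)|^2\Big|\sum_kw\Big(\frac kL\Big)w\Big(\frac{k+\delta}L\Big)e\Big(\omega k-\frac{\nu k}N\Big)\Big|^2 .
\]
For $\nu$ outside the LAZ, the distance from $\omega-\nu/N$ to $\Z$ is at least of order $1/X$, so the last factor is negligible. By Parseval's identity the right side is at most $(\topt^2/N)(1+o(1))L+o(1)$.

Multiply $z^m_k$ by $e(\alpha k+\alpha_m)$, with $\alpha,\alpha_1,\dots,\alpha_M$ independent and uniform on $[0,1]$. The sums on the left then have mean zero. Concatenate $\lfloor P/L\rfloor$ independent copies and pad with zeros to length $P$. Different copies do not interact, because $h<\eta L$. Rounding adds $O(\eta P+L)$ to each mean square. For large $P$ we obtain a random set with $\E|B_{mm'}(\delta,l)|^2/P\le(1+o(1))\topt^2/N+O(\eta)$ on $\mathcal Z$. Let $N\to\infty$ and then $\eta\to0$.

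\subsection{The Upper Estimate}
\emph{Step 1: Data independent of $N$.}
Fix $\vartheta>\Theta_M(\sigma_2)$, a small $\beta>0$ and $\sigma_3$ with $(1+\beta)\sigma_0/(1-4M\beta)<\sigma_3<\sigma_2$, and a large integer $K$. By \eqref{Theta} there are $h_1\ge4\sigma_2$ and $h_{i+1}\ge2h_i$ $(1\le i<K)$ with the following property. For each $i$ and every large prime $P$, some random set has $\E|B_{mm'}(\delta,l)|^2<\vartheta P$ on the set $\mathcal Z$ defined by $(\sigma_2,h_i,P)$. Put $c_i=(4Mh_K)^i$. Fix such a prime $P>4Mh_K$ with $3Mh_K^2\le(\sigma_2-\sigma_3)P$. When $i$ is understood we write $h=h_i$, and we put
\[
d=\delta+3h(m'-m).
\]
For $|\delta|\le h$, the number $d$ determines $\delta$ and $m'-m$, and $|d|\le3Mh$.

For each $i$, sample a finite list of sets whose average of $|B_{mm'}(\delta,l)|^2$ is below $\vartheta P$ on $\mathcal Z$. Follow it by its $M-1$ cyclic relabelings $U^m\mapsto U^{m+a}$, $1\le a<M$. View the whole list as a step function on $\R/\Z$, and let $U^{m,r}$ be its value at $r/R$, where $R>P$ is a large prime. Expand the periodic AF of the $r$-th set as
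\[
B^{r}_{mm'}(\delta,l)=\sum_{\kappa\in\Z_R}b_{mm'}(\delta,l,\kappa)\,e(-\kappa r/R).
\]
Let $E_i(d,l,\kappa)$ be the maximum of $|b_{mm'}(\delta,l,\kappa)|^2$ over the triples $(m,m',\delta)$ with the given $d$. As functions of $r$, the AFs of these triples are translates of each other, except at a proportion $O(1/R)$ of the points. So Parseval's identity gives, for large $R$,
\begin{equation}\label{energy}
\sum_\kappa E_i(d,l,\kappa)\le\vartheta P\qquad(d\ne0,\ |l|\le\sigma_2P/h).
\end{equation}
Implied constants below may depend on all these data.

\emph{Step 2: Slots.}
Since $|A_{mm'}(\tau,\nu)|=|A_{m'm}(-\tau,-\nu)|$, it suffices to treat $m<m'$, and $m=m'$ with $\tau>0$. Fix $m'-m\ge0$, and put
\[
\Delta_i=\frac X{(1-4M\beta)h_i},\qquad D_i=\tau+3h_i(m'-m)\Delta_i .
\]
To each pair $(i,d)$ with $|\delta|\le h_i$ and $d>0$, attach the interval of values $\tau/X$ on which $\Delta_i<D_i/d<(1+\beta)\Delta_i$. These intervals do not depend on $N$.

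Consider the intervals that contain a given point. For each $i$, the sum of $1/d$ over them is at most $\beta+1/d_i$, where $d_i$ is the least $d$ that occurs. If $m<m'$, then $d_i\ge2h_i$. If $m=m'$, then $1/d_i\le2\Delta_i/\tau$, and only those $i$ with $\Delta_i<\tau$ occur. In both cases the sum over all $i$ is at most $K\beta+4$.

Process the intervals in order of their left endpoints. We can then give each pair $(i,d)$ a subset of $[0,1)$ of length $1/((K\beta+4)d)$, so that overlapping intervals get disjoint subsets. Split this subset into $d$ equal parts indexed by $l\bmod d$. For each $|l|\le\sigma_2P/h$, split its part among the $\kappa$ in proportion to $E_i(d,l,\kappa)$, discarding indices with $E_i=0$. By \eqref{energy}, the resulting slot satisfies
\begin{equation}\label{slot}
|S_{i,d,l,\kappa}|\ge\frac{E_i(d,l,\kappa)}{(K\beta+4)\,d^2\,\vartheta P}.
\end{equation}
Do this for each value of $m'-m$. The pairs $(c,b)=(c_id,\ l/P+\kappa/R)$ are all distinct. Put $L=\lfloor N^{\epsilon/10}\rfloor$ and $\eta=L^{-1/10}$. Apply \textit{Lemma \ref{L4}} with $P_0=PR$, $x=N/(L^3X)$ and a small tolerance $\epsilon'$, to obtain $p$, $\alpha_n$, $\iota_n$ and $z_\nu$.

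\emph{Step 3: Chirp trains.}
Divide the real interval $[0,N]$ into $p$ equal frames, and each frame into $K$ parts of length $N_0=N/(pK)$. In part $i$, place $J$ consecutive segments of lengths $L\Delta$, where
\[
\Delta=\Delta_i,\ \Delta_i+\gamma,\ \dots,\ \Delta_i+(J-1)\gamma,\qquad\gamma=\beta\Delta_i/J,
\]
and $J$ is as large as possible. Then $J\asymp L^2$ and $\gamma\asymp X/L^2\ge L^8$. The segments cover all but a proportion $O(L^{-2})$ of $[0,N]$.

In a segment, measure $t$ from its left end and put $\psi(f)=\Delta f+\gamma f^2/2$. For real $y$ define the pulse
\[
\phi^m_y(t)=\int w(f)\sqrt{\psi'(f)}\;e\Big(ft-\frac{\Delta f^2}2-(y+3hm)\psi(f)+3hm\Delta_if\Big)df .
\]
In frame $n$, this segment carries the signal
\begin{equation}\label{train}
\sum_{k\in\Z}w(k/L)\;U^{m,\iota_n}_{k+\iota_n}\;e\Big(c_i\alpha_n(k+3hm)+\frac{(k+3hm)^3}{6PL}\Big)\,\phi^m_k(t).
\end{equation}
Let $\bm s^m$ be the sum of these signals over all segments, sampled at the integers.

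We use stationary phase in the following standard form. Suppose that $a$ is supported in $[\eta,1-\eta]$ with $k$-th derivative $O(\eta^{-k})$, and that $|\lambda|$ is at least of order $L$. Then
\begin{equation}\label{sp}
\Big|\int a(f)\,e\big(\lambda(f-f_0)^2/2\big)df\Big|=|\lambda|^{-1/2}\big(|a(f_0)|+O(\eta)\big).
\end{equation}
Indeed, the error is $O(\eta^{-3}|\lambda|^{-3/2})$. If $f_0\notin(\eta/2,1-\eta/2)$, integration by parts bounds the integral by a negligible multiple of $(1+|f_0|)^{-2}$.

Put $t'=t-3hm(\Delta-\Delta_i)$. For $0\le y\le L$ we have $y\gamma=O(\Delta/L)$, so \eqref{sp} gives
\begin{equation}\label{pulse}
|\phi^m_y(t)|=w(t'/\Delta-y)+O(\eta),\quad\text{and $\phi^m_y(t)$ is negligible unless }0<t'/\Delta-y<1 .
\end{equation}
The pulses of $\bm s^m$ therefore have essentially disjoint supports, and
\begin{equation}\label{amp}
|s^m_t|\le1+O(\eta),\qquad\|\bm s^m\|^2=N(1-O(\eta)).
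\end{equation}
Truncation to $0\le t<N$ has a negligible effect.

\emph{Step 4: The AF of the trains.}
Let $(\tau,\nu)$ lie in the LAZ and put $\omega=\nu/N$, so that $\Delta|\omega|\le\sigma_3/h\le1/4$. By \eqref{pulse}, we need only consider pulses $\phi^m_k$ and $\phi^{m'}_{k+\delta}$ from the same segment with $|\delta|\le h$. Their spectra lie in $[\eta,1-\eta]$ and $|\omega|<\eta$. So sampling causes no aliasing, and their cross-AF is
\[
\int\hat\phi^m_k(f-\omega)\,\overline{\hat\phi^{m'}_{k+\delta}(f)}\,e(-f\tau)\,df,
\]
multiplied by $e(\omega t_0)$ if the segment starts at $t_0$.

Expand $U^{m,r}_k\overline{U^{m',r}_{k+\delta}}=P^{-1}\sum_{l,\kappa}b_{mm'}(\delta,l,\kappa)e(-lk/P-\kappa r/R)$. Apply Poisson summation in $k=Lu$, and sum over the frames. The AF becomes a sum, over the segments of one frame and over $\delta$, $\kappa$ and $l\in\Z$, of the terms
\begin{multline}\label{term}
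\frac{b_{mm'}(\delta,l,\kappa)}PL\Delta\iint a(u,f)\,e\Big(\frac LP\Big[(P\Delta\omega-l)u-\frac{du^2}2\Big]+(d\Delta-D_i)f+\frac{d\gamma f^2}2\Big)\,\mathrm du\,\mathrm df\\
\times\sum_{n=0}^{p-1}e\Big(\frac{\nu n}p-c_id\,\alpha_n-\Big(\frac lP+\frac\kappa R\Big)\iota_n\Big).
\end{multline}
Here $a(u,f)$ is $w(u)w(u+\delta/L)w(f)w(f-\omega)\sqrt{\psi'(f)\psi'(f-\omega)}/\Delta$ times a unimodular factor. The phase of that factor has bounded derivatives, because $\Delta\omega$ and $L\gamma\omega$ are bounded. So $|a|\le1+o(1)$, and \eqref{sp} applies in each variable.

Case 1: $d\ne0$. Call a term \emph{active} if
\[
0<\frac{P\Delta\omega-l}d<1\qquad\text{and}\qquad\Delta<\frac{D_i}d<\Delta+\gamma .
\]
The inactive terms have a negligible sum. An active term has $d>0$ and $|l|\le\sigma_2P/h$. By \eqref{sp} and $LJ\Delta_i\le N_0$, the first line of \eqref{term} has squared magnitude at most
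\[
(1+o(1))\frac{E_i(d,l,\kappa)}P\cdot\frac{L\Delta^2}{d^2\gamma}\le(1+o(1))\frac{E_i(d,l,\kappa)}P\cdot\frac{(1+\beta)^2N_0}{\beta d^2}.
\]
For given $(i,d)$ at most one segment is active, and its active values of $l$ are distinct modulo $d$. Hence the number of active terms is bounded independently of $N$ and $\epsilon'$, and their slots are pairwise disjoint. At most one of these slots contains $z_\nu$. By \textit{Lemma \ref{L4}} and \eqref{slot}, all terms with $d\ne0$ sum to at most
\begin{equation}\label{main}
\Big((1+\beta)\sqrt{\vartheta\big(1+4/(K\beta)\big)}+O(\epsilon')+o(1)\Big)\sqrt N .
\end{equation}

Case 2: $d=0$. Then $m=m'$ and $\delta=0$, so only $\kappa=0$ and $l\in P\Z$ occur. The terms with $l\ne0$ have a negligible sum, because $\Delta|\omega|\le1/4$. The terms with $l=0$ sum to
\begin{equation}\label{diag}
\sum_t\bm\Pi_m(t,t+\tau)\,e(\omega t),\qquad\text{where}\quad\bm\Pi_m=\sum_{\text{segments}}\int w(y/L)^2\,\phi^m_y(\phi^m_y)^H\,dy .
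\end{equation}

\emph{Step 5: Cancelling \eqref{diag}.}
Substitute $\psi(f)$ for $f$ and apply Plancherel's theorem in $y$. This shows that $\int_\R\phi^m_y(\phi^m_y)^Hdy$ is the Fourier multiplier $w(f)^2$ on $\ell^2(\Z)$, so it is $\preceq\mathbf I$. Hence, for $\mathcal E\subseteq[0,L]$, the integral over $\mathcal E$ is dominated by the projection onto the union of the supports in \eqref{pulse}, up to a negligible error. Integrating this over the level sets $\mathcal E$ of $w(y/L)^2$ gives $\bm\Pi_m\preceq\mathbf D$. Here $\mathbf D$ is diagonal, with entries $w(t/(L\Delta))^2+\eta$ on a segment and $\eta$ elsewhere.

Put $\bm\Sigma_m=\mathbf D-\bm\Pi_m$, restricted to $0\le t<N$. Then $0\preceq\bm\Sigma_m\preceq2\mathbf I$, and \eqref{pulse} shows that its diagonal entries are $O(\eta)$. We claim that
\begin{equation}\label{var}
\bm v^H\bm\Sigma_m\bm v=O(\eta N)
\end{equation}
whenever $\bm v$ is a delay-Doppler shift of some $\bm s^{m'}$ by a point of the LAZ. To see this, form $\bm v_1$ from $\bm v$ as follows. Keep only the pulses with $3\eta\le k/L\le1-3\eta$, and replace $w(f)$ in them by a similar cutoff supported in $[3\eta,1-3\eta]$ and equal to $1$ on $[4\eta,1-4\eta]$. By disjointness of supports, $\|\bm v-\bm v_1\|^2=O(\eta N)$. Each pulse of $\bm v_1$ is fixed by the multiplier $w(f)^2$. By integration by parts, its inner products with the $\phi^m_y$ for which $w(y/L)\ne1$ are negligible and decay rapidly in $y$. So $\bm\Pi_m\bm v_1=\bm v_1$ and $\mathbf D\bm v_1=(1+\eta)\bm v_1$, up to negligible errors. This proves \eqref{var}.

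Add to each $\bm s^m$ an independent circular Gaussian vector $\bm g^m$ with covariance $\bm\Sigma_m$. For $\tau\ne0$, the mean auto-AF of $\bm g^m$ cancels \eqref{diag}, and the mean cross-AFs vanish. The terms of the AF that are linear in the $\bm g^m$ are Gaussian, with variance $O(\eta N)$ by \eqref{var}. The quadratic terms are forms in standard Gaussians with operator norm at most $2$ and squared Frobenius norm $O(\eta N)$. By the Hanson-Wright inequality \cite{RV} and a union bound, with probability $1-o(1)$ all fluctuations are $O(\sqrt{\eta N}\log N)$ and all $|g^m_t|$ are $O(\sqrt\eta\log N)$. Fix such an outcome.

\emph{Step 6: Rounding.}
By \eqref{amp}, the numbers $z^m_t=(s^m_t+g^m_t)/(1+\eta^{1/3})$ lie in the unit disc and satisfy $\sum_t(1-|z^m_t|^2)=O(\eta^{1/3}N)$. Round them. For $(m',\tau)\ne(m,0)$, the change in the AF consists of two linear sums and one quadratic sum in the rounding errors. The quadratic sum splits into two sums of independent terms. Each of these sums has bounded, centered terms with total variance $O(\eta^{1/3}N)$. By Bernstein's inequality, some outcome changes every such AF value by $o(\sqrt N)$.

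We have obtained a unimodular set whose $\tm$ is at most \eqref{main}. Let $N\to\infty$, $\epsilon'\to0$, $K\to\infty$, $\beta\to0$ and $\vartheta\to\Theta_M(\sigma_2)$, in this order.

\section{Proof of the Upper Estimate in Theorem~\ref{T3}}\label{appC}
For a stationary process $(U^m_t)_{t\in\Z}$ with unimodular entries, put
\begin{equation}\label{dens}
S_{mm'}(\delta,\omega)=\sum_s\E\Big[U^m_t\,\overline{U^{m'}_{t+\delta}}\;\overline{U^m_{t+s}}\,U^{m'}_{t+s+\delta}\Big]e(-s\omega).
\end{equation}
For our processes this sum is finite whenever $(m',\delta)\ne(m,0)$. Taking $P$ consecutive entries then gives $\E|B_{mm'}(\delta,l)|^2/P=S_{mm'}(\delta,l/P)+o(1)$ as $P\to\infty$. Fix a small $\epsilon>0$ and write $c=c_M/M$. It suffices to find, for all large $\sigma$ and then all large $h$, a process with
\begin{equation}\label{goal}
\sigma\big(S_{mm'}(\delta,\omega)-1\big)\le-c+5\epsilon\qquad\text{for }|\delta|\le h,\ |\omega|\le\sigma/h,\ (m',\delta)\ne(m,0).
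\end{equation}

\emph{Step 1: Duality.}
Consider measurable $M\times M$ matrix functions $\bm\Phi(\xi,y)\preceq\mathbf I$ that are even in each variable, with diagonal entries $\phi_a\ge0$ and real off-diagonal entries $\phi_c$. For $M\ge2$ this says that $(\phi_a,(M-1)\phi_c)$ lies in the triangle with vertices $(1,0)$, $(0,1)$ and $(0,1-M)$. Therefore
\[
\Q=\max_{\bm\Phi}\int\big(\phi_a\hat W_a+(M-1)\phi_c\hat W_c\big).
\]
For $M=1$ this holds with $W_c=0$, which does not change $c_1$. The functions $\bm\Phi$ form a weak-$*$ compact convex set. By the minimax theorem, one $\bm\Phi$ makes the integral at least $c_M$ for all admissible pairs. So each entry of $\hat{\bm\Phi}$ is at least $c$ on $(-1,1)^2$, as a distribution.

The constraints on $\bm\Phi$ survive multiplication by even functions with values in $[0,1]$, dilation, and averaging. Multiply $\bm\Phi$ by the nonnegative transform of a narrow smooth probability density, and dilate slightly. Now $\bm\Phi$ is integrable, and each entry of $\hat{\bm\Phi}$ is at least $c-\epsilon/2$ on $[-1,1]^2$. Truncate $\bm\Phi$ to a large box. Convolve it with a narrow Fej\'er kernel in $\xi$ and a narrow bump in $y$. These two operations change it arbitrarily little in $L^1$. Finally multiply by $1-\epsilon$, and let $\mathbf K^0(u,y)$ be the inverse transform in $\xi$. It is continuous and compactly supported, say in $|y|\le y_0$ with $y_0\ge1$, and
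\begin{equation}\label{K0}
\int K^0_{mm'}(u,y)\cos(2\pi vy)\,dy\ge c-2\epsilon\qquad\text{for }|u|,|v|\le1 .
\end{equation}
For $0<\kappa\le\epsilon/2$ put
\[
\mathbf K(u,y)=\mathbf K^0(u,y)+\kappa^{-1}T(u/\kappa^2)\,T(16y)\,\mathbf I .
\]
We call the second term the \emph{spike}. From now on $\bm\Phi$ is the transform of $\mathbf K$ in $u$. It has nonnegative diagonal, is $O(\xi^{-2})$, and satisfies $\bm\Phi\preceq(1-\epsilon/2)\mathbf I$.

We choose a large $C$, then a small $\kappa$, then a large $\sigma$, and then a large $h$. The symbol $o(1)$ refers to the last two choices. Put
\[
b=h/\sigma,\qquad\ell=\lceil Cb\rceil,\qquad r=\lfloor y_0b\rfloor,\qquad n=\ell+r,\qquad\mu=\ell/h\approx C/\sigma .
\]

\emph{Step 2: One block.}
Let $(u_t)_{t\in\Z_n}$ have independent uniform phases, and put $R_s=n^{-1/2}\sum_tu_t\overline{u_{t+s}}$. Let $F_1,\dots,F_{2r}$ be the real and imaginary parts of $\sqrt2R_1,\dots,\sqrt2R_r$. They are orthonormal eigenfunctions of minus the Laplacian in the phases, with eigenvalue $2$. Integration by parts gives
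\[
\E[F_i\varphi(F)]=\sum_k\E[\tau_{ik}\,\partial_k\varphi(F)],\qquad\tau_{ik}=\tfrac12\nabla F_i\cdot\nabla F_k,
\]
for smooth $\varphi$. By Ledoux, Nourdin and Peccati \cite{LNP}, such an identity bounds the squared quadratic Wasserstein distance from $F$ to a standard Gaussian vector by $\sum_{i,k}\E(\tau_{ik}-\mathbf 1\{i=k\})^2$. Here $\tau_{ik}$ has mean $\mathbf 1\{i=k\}$. It is an average of $n$ bounded terms, each independent of all but $O(1)$ of the others, so its variance is $O(1/n)$.

Thus $u$ can be coupled with a standard circular Gaussian vector $G\in\mathbb C^r$ so that $\sum_{s\le r}\E|R_s-G_s|^2=O(r^2/n)$. With $a_s=\E[R_s\overline{G_s}]$, we have $|a_s|\le1$ and
\begin{equation}\label{as}
\frac1b\sum_{s=1}^r(1-|a_s|^2)=O(1/C).
\end{equation}
Set $a_s=0$ for $s>r$. Now apply a random cyclic shift and a random global phase to $u$. Also apply $(u_t,G_s)\mapsto(u_te(kt/n),G_se(-ks/n))$ with $k$ uniform in $\Z_n$. This preserves both marginals and the $a_s$. For $0<s<\ell$, shift invariance gives $\E[u_t\overline{u_{t+s}}\mid G]=f_s(G)/\sqrt n$, where $f_s=\E[R_s\mid G]$ has mean zero and $L^2$ norm at most $1$. Since $s+r<n$, modulation invariance shows that the degree-one part of the Hermite expansion of $f_s$ is $a_sG_s$.

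\emph{Step 3: Coupled blocks.}
Independently for each $1\le s\le r$, take a stationary circular Gaussian family $G^m_s(i)$, $i\in\Z$, with unit variances. Let distinct members at distance $i$ have covariance
\[
\rho^{mm'}_s(i)=-\mu K_{mm'}(\mu i,s/b).
\]
This is possible for large $\sigma$. Indeed, by Poisson summation the spectral density at $\omega$ is
\begin{equation}\label{spec}
\big(1+\mu K_{11}(0,s/b)\big)\mathbf I-\sum_{k\in\Z}\bm\Phi\big((\omega+k)/\mu,\ s/b\big).
\end{equation}
Here $K_{11}(0,y)=\int\phi_a(\xi,y)\,d\xi\ge0$, one term of the sum is $\preceq(1-\epsilon/2)\mathbf I$, and the others total $O(\mu^2)$.

Given all the $G^m(i)$, draw the blocks independently, block $(m,i)$ having the law of $u$ given $G=G^m(i)$. Keep the first $\ell$ entries of each block and concatenate them over $i$. A common uniform offset makes the process stationary. For two distinct blocks at distance $i$, Mehler's formula shows that their values of $f_s$ have real covariance
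\begin{equation}\label{cov}
\Gamma^{mm'}_s(i)=|a_s|^2\rho^{mm'}_s(i)+O\Big(\max_{s'}\rho^{mm'}_{s'}(i)^2\Big),
\end{equation}
with implied constant $1$.

\emph{Step 4: The spectral density.}
The term $s=0$ of \eqref{dens} is $1$. For $s\ne0$, the moment vanishes if all four entries lie in one block, because a block has independent uniform phases. By the global phase invariance of each block, only two patterns remain. We write $S-1=S^{\rm I}+S^{\rm II}$ accordingly.

In the first pattern, $U^m_t$ and $U^m_{t+s}$ share a block, and the other two entries share a different block. Let $\pi_{\delta,s}$ be the probability of this under the random offset. The block distance $i$ satisfies $\mu i=\delta/h+O(\mu)$. Put $v=b\omega\in[-1,1]$. By \eqref{cov} and the uniform continuity of $\mathbf K$,
\begin{equation}\label{SI}
\sigma S^{\rm I}=-\frac\ell{nb}\sum_{0<|s|\le r}\pi_{\delta,s}\,|a_{|s|}|^2\,K_{mm'}\Big(\frac\delta h,\frac sb\Big)\cos\frac{2\pi vs}b+o(1).
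\end{equation}
The spike contributes only nonpositive terms, since the cosine is positive for $|s|\le b/16$.

In the second pattern, $m=m'$ and $0<|\delta|<\ell$. The entries $U^m_t$ and $U^m_{t+\delta}$ share a block, and the other two share a different block. This gives
\[
S^{\rm II}=\frac1{\ell n}\Big|\sum_{t=0}^{\ell-|\delta|-1}e(t\omega)\Big|^2\sum_{i\ne0}\Gamma^{mm}_{|\delta|}(i)\,e(-i\ell\omega).
\]
The prefactor lies in $[0,1]$. Using \eqref{cov}, Poisson summation as in \eqref{spec}, and $\phi_a\ge0$, we get
\begin{equation}\label{SII}
\sigma S^{\rm II}\le C\,K_{11}(0,\delta/b)+C\int\max_yK_{11}(u,y)^2\,du+o(1).
\end{equation}
The integral is bounded independently of $\kappa$.

Case 1: $m\ne m'$ or $|\delta|\ge\ell$. Here $S^{\rm II}=0$ and $\pi_{\delta,s}\ge1-2r/\ell$. By \eqref{K0}, \eqref{as} and \eqref{SI}, we have $\sigma(S-1)\le-c+2\epsilon+O(1/C)+o(1)$, with an implied constant independent of $\kappa$. This is at most $-c+4\epsilon$ for large $C$.

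Case 2: $m=m'$ and $b/16\le|\delta|<\ell$. The spike vanishes at $y=\delta/b$. So \eqref{SII} and the contribution of $\mathbf K^0$ to \eqref{SI} are bounded independently of $\kappa$. For $|s|\le b/32$ we have $\pi_{\delta,s}=(|\delta|-|s|)/\ell\ge b/(32\ell)$. Also $\delta/h=o(1)$. By \eqref{as}, the spike contributes at most $-c'/(C\kappa)$ to \eqref{SI}, with an absolute constant $c'>0$. Hence $\sigma(S-1)\le-c$ for small $\kappa$.

Case 3: $m=m'$ and $0<|\delta|<b/16$. Here we only get $\sigma(S-1)\le C_1$, with $C_1$ independent of $\sigma$ and $h$.

\emph{Step 5: Correcting Case 3.}
Take a prime $q\in[b/8,b/4]$. Form a second process from independent blocks $e((\alpha t^2+\alpha't)/q+\alpha'')$, $0\le t<q$, with a uniform offset. Here $\alpha$, $\alpha'$ and $\alpha''$ are uniform on $\Z_q\setminus\{0\}$, $\Z_q$ and $[0,1]$. For $s\ne0$, the moment in \eqref{dens} vanishes unless all four entries share a block. In that case it is $\E\,e(2\alpha\delta s/q)=-1/(q-1)$. So this process has $S'_{mm'}=1$ for $m\ne m'$, and
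\[
S'_{mm}(\delta,\omega)=1-\frac2{q(q-1)}\sum_{s\ge1}(q-|\delta|-s)_+\cos2\pi s\omega .
\]
For $|\omega|\le1/b$ all the cosines that occur are nonnegative, so $S'\le1$. For $|\delta|<b/16\le q/2$, the terms with $s<q/2$ have cosine at least $1/\sqrt2$, and they give $S'\le5/6$ for large $b$.

Use the second process with probability $6(C_1+1)/\sigma$, and the first otherwise. In Case 3 the mixture has $\sigma(S-1)\le-1\le-c$. In Cases 1 and 2 the bound changes by $o(1)$. This proves \eqref{goal}.

\end{document}
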